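\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\PMod}{PMod}

\begin{document}

\title{Nielsen realization for point-pushing on hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a based manifold $(M,*)$, point-pushing is a homomorphism $\pi_1(M,*)\to\pi_0\Diff(M,*)$. Bestvina--Church--Souto and Tshishiku showed that it does not lift to $\Diff(M,*)$ for many locally symmetric manifolds, and Mann--Tshishiku asked what happens for finite volume hyperbolic 3-manifolds. We construct smooth lifts for manifolds in infinitely many commensurability classes, including the classes of all hyperbolic fully augmented links and all ideal right-angled reflection groups. We also construct a lift for the product of any closed orientable hyperbolic surface with a circle. Finally, for closed nonpositively curved manifolds with virtually compact special fundamental group, we show that the Pontryagin classes are the only obstruction that survives finite covers and products with tori.
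\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected smooth manifold with a basepoint $*$. Dragging $*$ around a loop produces a diffeomorphism that fixes $*$ and is well defined up to isotopy. This gives the \emph{point-pushing homomorphism}
\[\Push:\pi_1(M,*)\to\pi_0\Diff(M,*).\]
We study the following Nielsen realization problem, posed in this generality by Tshishiku \cite{tshishiku}.

\begin{prob}\label{prob}
For which $M$ is there a homomorphism $\varphi:\pi_1(M,*)\to\Diff(M,*)$ such that $\varphi(\gamma)$ represents $\Push(\gamma)$ for every $\gamma$?
\end{prob}

\noindent When there is one, Push is said to be \emph{realized by diffeomorphisms}.

For locally symmetric manifolds of noncompact type, the known answers are negative, apart from those coming from punctured surfaces, whose fundamental groups are free. Bestvina--Church--Souto \cite{bcs} used Milnor's inequality to rule out closed surfaces of genus at least $2$. Tshishiku \cite{tshishiku} ruled out nonpositively curved manifolds with a nonzero rational Pontryagin class, and used superrigidity to treat many manifolds of higher rank. As summarized in \cite[\S2.1]{mt}, these results give a non-realizable example for every noncompact simple Lie group other than those isogenous to $\mathrm{SO}(n,1)$ with $n\ge3$. Mann--Tshishiku \cite[\S2.1]{mt} therefore asked whether Push is realized by diffeomorphisms when $M$ is a finite volume hyperbolic 3-manifold.

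We show that it often is. Our examples are built from \emph{ideal right-angled polyhedra} in $\Hy^3$: those of finite volume with all vertices at infinity and all dihedral angles $\pi/2$. Every vertex of such a polyhedron has valence four. So its faces can be colored black and white with adjacent faces colored differently, and Euler's formula shows that some face is a triangle.

\begin{deftn}
A \emph{checkered manifold} is a connected 3-manifold $N$ obtained from finitely many ideal right-angled polyhedra, each colored as above and each having a black triangle, by gluing the black faces in pairs by isometries. It is \emph{clean} if it is orientable, no polyhedron is glued to itself, and distinct white faces of a polyhedron lie in distinct components of $\pa N$.
\end{deftn}

The boundary of $N$ is the union of the white faces and is totally geodesic. The double $DN$ is a cusped hyperbolic manifold of finite volume. (To see completeness, choose horospherical rectangles at the ideal vertices whose black sides have a common small length. They match up.) For example, take any ideal right-angled polyhedron $P$, color it so that some triangle is black, and double it along its black faces. The result is a clean checkered manifold, whose double $M_P$ is a $4$-fold cover of the reflection orbifold of $P$.

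\subsection{Results}

\begin{thm}\label{thm:main}
Let $N$ be a clean checkered manifold. Then $\Push$ is realized by compactly supported $C^\infty$ diffeomorphisms on the finite volume hyperbolic $3$-manifold $DN$, and on all of its finite covers. In particular this holds for every $M_P$.
\end{thm}

To our knowledge these are the first irreducible finite volume locally symmetric manifolds of noncompact type and dimension greater than $2$ for which Push is realized.

\begin{cor}\label{cor:links}
Let $M$ be a hyperbolic $3$-manifold commensurable with the reflection orbifold of an ideal right-angled polyhedron, or with the complement of a hyperbolic fully augmented link. Then $\Push$ is realized by $C^\infty$ diffeomorphisms on a finite cover of $M$.
\end{cor}

The corollary applies to the Whitehead link and the Borromean rings. By \cite[Theorem 1.3]{mmt} it covers infinitely many commensurability classes. The same construction shows that one circle factor removes the obstruction of \cite{bcs}.

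\begin{thm}\label{thm:circle}
Let $\Sigma_g$ be a closed orientable surface of genus $g\ge2$. Then $\Push$ is realized by $C^\infty$ diffeomorphisms on $\Sigma_g\times S^1$.
\end{thm}

If more circle factors are allowed, we obtain a converse to Tshishiku's theorem on Pontryagin classes. A group is \emph{virtually compact special} if a subgroup of finite index is the fundamental group of a compact special cube complex \cite{hw}.

\begin{thm}\label{thm:stable}
Let $M$ be a closed nonpositively curved manifold whose fundamental group is virtually compact special. The following are equivalent.
\begin{enumerate}
\item[(a)] The rational Pontryagin classes of $M$ vanish.
\item[(b)] For some finite cover $M'\to M$ and some $k\ge0$, $\Push$ is realized by $C^\infty$ diffeomorphisms on $M'\times T^k$.
\end{enumerate}
\end{thm}

Real hyperbolic manifolds satisfy (a). So (b) holds for every closed hyperbolic 3-manifold, by Agol \cite{agol}, and for closed arithmetic hyperbolic manifolds of simplest type in every dimension, by Bergeron--Haglund--Wise \cite{bhw}.

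We do not settle Problem \ref{prob} for closed hyperbolic 3-manifolds themselves, or for cusped manifolds outside the commensurability classes of Theorem \ref{thm:main}. Section \ref{sec:closed} shows that a closed example would have to differ from ours.

\medskip
\noindent{\bf Methods of Proof.} The manifold $DN$ retracts to a square complex with black and white edges, dual to its polyhedra; such complexes are studied in \cite{cdw}. To realize Push, one must label each edge by a diffeomorphism that drags a point along it, so that the relation around each square holds exactly. We do this in three steps.
\begin{enumerate}
\item[(i)] In each polyhedron we place a \emph{star}: a ball with one leg running to each white face.
\item[(ii)] We label a white edge by a slide supported in the double of the ball and the corresponding leg.
\item[(iii)] We label a black edge by a diffeomorphism that carries the ball, and the legs adjacent to the black face, onto their counterparts on the other side of the face.
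\end{enumerate}
If the map in (iii) respects the parametrizations of the stars, it conjugates slides to slides, and all of the relations hold. The obstruction to arranging this is a spherical braid for each black face. We show that these braids can be removed simultaneously by pushing them toward a triangle.

The construction can be viewed as bending, in the sense of Johnson--Millson \cite{jm}, performed twice in $\Diff(M)$. It has no analogue for closed surfaces, because the cyclic order of the legs of a planar star is reversed in a mirror image.

Theorem \ref{thm:stable} uses a different construction. We write down commuting flows that realize Push for a right-angled Artin group, and transplant them to $M'\times T^k$ using the virtual retractions of Haglund--Wise \cite{hw}. Other actions of right-angled Artin groups by diffeomorphisms appear in \cite{kapovich} and are discussed in \cite{mt}.

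\medskip
\noindent{\bf Structure of the paper.} Section \ref{sec:push} gives a criterion for realization. Sections \ref{sec:stars} and \ref{sec:braids} treat stars and braids, and Section \ref{sec:construction} contains the main construction. We prove Theorem \ref{thm:main}, Corollary \ref{cor:links} and Theorem \ref{thm:circle} in Section \ref{sec:proofs}, and Theorem \ref{thm:stable} in Section \ref{sec:stable}. Section \ref{sec:closed} concerns closed manifolds.

\section{The point-pushing homomorphism}\label{sec:push}

From now on, diffeomorphisms and ambient isotopies of $M$ are $C^\infty$ and compactly supported, and ambient isotopies start at the identity. The \emph{track} of a point $x$ under an isotopy $f_t$ is the path $t\mapsto f_t(x)$. We multiply paths from right to left.

By definition, $\Push(\gamma)$ is the class of $f_1$ for any isotopy $f_t$ under which the track of $*$ represents $\gamma$; see \cite[\S2]{tshishiku}. Thus a homomorphism $\varphi$ realizes Push exactly when each $\varphi(\gamma)$ is the end of such an isotopy. Whether Push is realized does not depend on the basepoint.

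\begin{lem}\label{lem:criterion}
Let $Y$ be a connected $2$-complex and let $j:Y\to M$ induce an isomorphism on $\pi_1$. Suppose that each edge $a$, oriented from $y$ to $y'$, is labeled by a diffeomorphism $f_a$ of $M$, and that
\begin{enumerate}
\item[(i)] $f_a$ is the end of an isotopy under which the track of $j(y)$ is homotopic to $j(a)$ rel endpoints;
\item[(ii)] the product of the labels around each $2$-cell is the identity.
\end{enumerate}
Then $\Push$ is realized by diffeomorphisms.
\end{lem}

\begin{proof}
Label the reverse of $a$ by $f_a^{-1}$; condition (i) holds for it too. Take $*=j(y_0)$ for a vertex $y_0$, and send an edge loop $a_n\cdots a_1$ at $y_0$ to $f_{a_n}\cdots f_{a_1}$. By (ii) this defines a homomorphism on $\pi_1(Y,y_0)$. Performing the isotopies of (i) in succession gives an isotopy that ends at this product, under which the track of $*$ is homotopic to $j(a_n\cdots a_1)$.
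\end{proof}

\begin{lem}\label{lem:inherit}
If $\Push$ is realized on $M$, then it is realized on every finite cover of $M$. If it is realized on $M\times\R^k$, then it is realized on $M\times T^k$.
\end{lem}

\begin{proof}
Let $(M',*')\to(M,*)$ be a finite cover and let $\gamma\in\pi_1(M',*')$. Lift to $M'$ an isotopy that ends at $\varphi(\gamma)$ and has track $\gamma$. The lifted isotopy has track $\gamma$, and it ends at the unique lift of $\varphi(\gamma)$ that fixes $*'$. By uniqueness, these lifts form a homomorphism.

For the second statement, embed $\R^k$ in $T^k$ and extend the diffeomorphisms and isotopies by the identity. Let the factor $\Z^k$ of $\pi_1(M\times T^k)$ act trivially. This is allowed because each element of $\Z^k$ is the track of a loop of rotations, which ends at the identity.
\end{proof}

\section{Stars}\label{sec:stars}

Let $\mathcal C$ be a finite set. Choose disjoint closed round disks $\Delta_C\subset S^2\subset\R^3$, with centers $x_C$, for $C\in\mathcal C$. For $J\subset\mathcal C$, let
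\[S_J=D^3\cup\{tx:\ 1\le t\le2,\ x\in\Delta_C,\ C\in J\}.\]
This is a ball with one leg for each $C\in J$. We call $2\Delta_C$ the \emph{foot} of that leg.

Let $\PMod(J)$ be the mapping class group of orientation-preserving diffeomorphisms of $S^2$ that fix $x_C$ for each $C\in J$. It is trivial when $|J|\le3$. Every class has a representative $h$ that is the identity near each $\Delta_C$, $C\in J$, and we use only such representatives. Write $\hat h$ for any diffeomorphism of $S_J$ with $\hat h(tx)=t\,h(x)$ for $t\ge1/2$. One exists because $\Diff^+(S^2)$ is connected \cite{smale}.

Let $X$ be $\Hy^3$ or $\Hy^2\times\R$, with an orientation. Let $Q\subset X$ be a convex polyhedron in which distinct faces $Q_C$ have been assigned to the elements $C\in J$.

\begin{deftn}
A \emph{star of type $J$} in $Q$ is an orientation-preserving embedding $e:S_J\to Q$ with the following properties. The set $e^{-1}(\pa Q)$ is the union of the feet, and the foot of the leg $C$ maps into the interior of $Q_C$. For $t\ge1/2$,
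\[e(tx)=\exp_p\big(\lambda(t,x)\,u(x)\big),\]
where $p$ is an interior point of $Q$, $u$ is a diffeomorphism from $S^2$ to the unit sphere in $T_pX$, and $\lambda>0$ is smooth with $\pa_t\lambda>0$. Two stars are \emph{isotopic} if they are joined by a smooth path of stars.
\end{deftn}

Radial projection from $p$ maps the interior of $Q_C$ diffeomorphically onto an open disk $\Omega_C(p)$ in the unit sphere. These disks are disjoint and vary smoothly with $p$. Call a pair $(p,u)$ \emph{admissible} if $u$ preserves orientation and $u(\Delta_C)\subset\Omega_C(p)$ for all $C\in J$. Admissible pairs exist, and each one comes from a star. If $e$ is a star with pair $(p,u)$, then $e\hat h$ is a star with pair $(p,uh)$.

\begin{lem}\label{lem:stars}
Let $e$ and $e'$ be stars of type $J$ in $Q$. There is a class $m\in\PMod(J)$ such that $e$ is isotopic to $e'\hat h$ for every $h$ representing $m$.
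\end{lem}

\begin{proof}
We first show that two stars are isotopic if their pairs are joined by a path of admissible pairs. For a fixed pair, the possible functions $\lambda$ form a nonempty convex set. So $\lambda$ can be chosen smoothly along the path, with the given values at the ends. By isotopy extension we may also carry along the embedding of the ball of radius $1/2$. At the end we have two stars that agree for $t\ge1/2$. They differ by a diffeomorphism of a 3-ball rel boundary, which is isotopic to the identity rel boundary by Cerf's theorem \cite{cerf}.

Now let $(p,u)$ and $(p',u')$ be the pairs of $e$ and $e'$. Move $p$ to $p'$ through the interior of $Q$, and use isotopy extension in the sphere to keep the pair admissible. Any two orientation-preserving embeddings of $\Delta_C$ in the open disk $\Omega_C(p')$ are ambient isotopic in $\Omega_C(p')$. So after a further deformation we may assume that $p=p'$ and that $u=u'$ near each $\Delta_C$. Let $m$ be the class of $(u')^{-1}u$.

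If $h$ represents $m$, then $h$ and $(u')^{-1}u$ differ, up to isotopy rel the disks $\Delta_C$, by Dehn twists around these disks \cite[Proposition 3.19]{fm}. Such twists are undone by rotating the disks. Hence $(p,u)$ and $(p,u'h)$ are joined by a path of admissible pairs.
\end{proof}

\section{Braids and ideal right-angled polyhedra}\label{sec:braids}

Let $P$ be an ideal right-angled polyhedron, colored so that some triangle is black. Let $J$ be its set of white faces. For a black face $F$, let $J_F\subset J$ be the set of faces adjacent to $F$. It is cyclically ordered, and its consecutive pairs correspond to the ideal vertices of $F$.

We use the following consequence of Andreev's theorem \cite{andreev}: four distinct faces of $P$ that are cyclically adjacent have a common ideal vertex. By convexity, two black faces share at most one ideal vertex. Together these facts give:
\begin{itemize}
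\item[($\star$)] If $F\ne F'$ are black faces, then $|J_F\cap J_{F'}|\le2$. If equality holds, then $J_F\cap J_{F'}$ is the pair of white faces at an ideal vertex common to $F$ and $F'$.
\end{itemize}

\begin{prop}\label{prop:braids}
The product of the forgetful maps
\[\PMod(J)\longrightarrow\prod_{F\ \mathrm{black}}\PMod(J_F)\]
is surjective.
\end{prop}

\begin{proof}
\underline{Step 1.} \emph{Let $F$ and $F^+$ be black faces with a common ideal vertex. Every class in $\PMod(J_F)$ is the image of an element of $\PMod(J)$ whose image in $\PMod(J_{F'})$ is trivial for all $F'\ne F,F^+$.}

Number the marked points indexed by $J_F$ as $x_1,\dots,x_n$ in cyclic order, so that the pair $\{x_n,x_1\}$ corresponds to the vertex shared with $F^+$. Choose a closed disk $D\subset S^2$ that contains these points in its interior and contains no other marked point. The mapping class group of $D$, fixing $\pa D$ and each $x_i$, is the pure braid group $PB_n$. Extension by the identity maps it to $\PMod(J)$, and maps it onto $\PMod(J_F)$; see \cite[Chapter 9]{fm}.

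Let $\ell_{ab}:PB_n\to PB_2\cong\Z$ be the linking number, obtained by forgetting all points but $x_a$ and $x_b$. Let $\tau$ be the Dehn twist about $\pa D$, and let $\tau_i$ be the twist about a curve in $D$ that encloses all of the points except $x_i$. In $S^2$, each of these curves bounds a disk containing at most one of $x_1,\dots,x_n$. So $y_i=\tau\tau_i^{-1}$ is trivial in $\PMod(J_F)$. Moreover
\[\ell_{ab}(y_i)=\begin{cases}1&i\in\{a,b\},\\0&i\notin\{a,b\}.\end{cases}\]
Represent the given class by a braid. Multiply it successively by powers of $y_2,\dots,y_n$ to obtain a representative $\beta$ with
\[\ell_{12}(\beta)=\ell_{23}(\beta)=\cdots=\ell_{n-1,n}(\beta)=0.\]

Let $F'\ne F,F^+$. The image of $\beta$ in $\PMod(J_{F'})$ is determined by the braid obtained from $\beta$ by forgetting all strands outside $J_F\cap J_{F'}$. If at most one strand remains, that braid is trivial. Otherwise, by ($\star$), exactly two consecutive strands remain. They are not $\{x_n,x_1\}$, because each ideal vertex lies on only two black faces. Their linking number is therefore zero, and the braid is again trivial.

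\medskip
\noindent\underline{Step 2.} Join two black faces when they share an ideal vertex. The resulting graph is connected. Choose a spanning tree rooted at a black triangle, and list the black faces so that each face precedes its parent.

Given an element of the product, go through the list. At each face $F$ other than the root, apply Step 1 with $F^+$ its parent. This corrects the $F$-coordinate and does not change any earlier coordinate. At the root there is nothing to correct, because $\PMod(J_F)$ is trivial when $|J_F|=3$.
\end{proof}

\section{Main construction}\label{sec:construction}

In this section $N$ is a clean checkered manifold with polyhedra $P_v$. For Theorem \ref{thm:circle} we also allow the $P_v$ to be prisms in $\Hy^2\times\R$ over compact right-angled polygons whose sides are alternately black and white. We keep the requirements of cleanness and drop that of a black triangle. In both cases the $P_v$ have no vertices in $X$, and each edge lies on one black and one white face.

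Let $\mathcal C$ be the set of components of $\pa N$, and let $J_v\subset\mathcal C$ consist of those that meet $P_v$. By cleanness, $J_v$ is identified with the set of white faces of $P_v$.

Let $F$ be a black face of $N$, lying between $P_v$ and $P_{v'}$. Let $J_F\subset J_v\cap J_{v'}$ be the set of components that meet $F$. Since the dihedral angles are right, gluing $P_v$ to $P_{v'}$ along $F$ alone gives a convex polyhedron $Q_F$. It has a face for each $C\in J_F$, made of two white faces. The natural map $Q_F\to N$ is injective on the union of the interior of $Q_F$ and the interiors of these faces. A star of type $J_v$ in $P_v$ restricts to a star of type $J_F$ in $Q_F$, and likewise for $v'$.

\begin{prop}\label{prop:construction}
Suppose there are stars $e_v$ of type $J_v$ in $P_v$ with the following property: for every black face $F$, lying between $P_v$ and $P_{v'}$, the restrictions of $e_v$ and $e_{v'}$ to $S_{J_F}$ are isotopic in $Q_F$. Then $\Push$ is realized by diffeomorphisms on $M=DN$.
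\end{prop}

\begin{proof}
Let $\sigma$ be the reflection of $M$ in $\pa N$.

\medskip
\noindent\underline{Step 1: doubling.} We regard the stars, and the finitely many isotopies between their restrictions, as embeddings into $N$. They are transverse to $\pa N$. By uniqueness of collars, we may deform them near the feet so that they are products with respect to the radial collar of the feet and the geodesic collar of $\pa N$. They then double to smooth embeddings and isotopies in $M$.

Let $T_J$ be the double of $S_J$ along its feet. It consists of two balls, with centers $0$ and $\bar0$, joined by one tube for each element of $J$. Write $E_v:T_{J_v}\to M$ for the double of $e_v$, and put
\[p_v=E_v(0)\in P_v,\qquad \bar p_v=E_v(\bar0)=\sigma(p_v).\]

\medskip
\noindent\underline{Step 2: the square complex.} The manifold $M$ is the union of the polyhedra $P_v$ and $\sigma P_v$. These polyhedra, their faces and their edges are contractible, and there are no vertices. So $M$ is homotopy equivalent to the dual square complex $Y$, which has the following cells.
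\begin{itemize}
\item The vertices are the points $p_v$ and $\bar p_v$.
\item For each black face $F$ of $N$, fix an order $(v,v')$ of its two polyhedra. There is an edge $b_F$ from $p_v$ to $p_{v'}$ through $F$, and a mirror edge $\bar b_F$ from $\bar p_v$ to $\bar p_{v'}$.
\item For each $v$ and $C\in J_v$ there is an edge $w_{v,C}$ from $p_v$ to $\bar p_v$ through the white face $C$ of $P_v$.
\item For each $F$ and $C\in J_F$ there is a square, dual to the edge $F\cap C$, with relation
\begin{equation}\label{eq:square}
\bar b_F\,w_{v,C}=w_{v',C}\,b_F.
\end{equation}
\end{itemize}

\medskip
\noindent\underline{Step 3: white labels.} For each $C\in\mathcal C$, choose once and for all a vector field, compactly supported in the interior of $T_{\{C\}}$, whose time-one map $g_C$ takes $0$ to $\bar0$ along the core of the tube. For $C\in J_v$ define
\[g_{v,C}=E_v\,g_C\,E_v^{-1}\]
on $E_v(T_{\{C\}})$, and extend it by the identity. It is the end of an isotopy of $M$ under which the track of $p_v$ is homotopic to $w_{v,C}$. Label $w_{v,C}$ by $g_{v,C}$.

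\medskip
\noindent\underline{Step 4: black labels.} For each $F$, extend the given isotopy from $e_v|S_{J_F}$ to $e_{v'}|S_{J_F}$ to a compactly supported ambient isotopy of $N$ that is a product near $\pa N$. Double it to an isotopy of $M$ that commutes with $\sigma$. Its end $f_F$ satisfies
\begin{equation}\label{eq:carry}
f_F\circ E_v=E_{v'}\quad\text{on }T_{J_F}.
\end{equation}
The track of $p_v$ stays in the interior of $Q_F$, so it is homotopic to $b_F$. By symmetry, the track of $\bar p_v$ is homotopic to $\bar b_F$. Label both $b_F$ and $\bar b_F$ by $f_F$.

\medskip
\noindent\underline{Step 5: the relations.} Let $C\in J_F$. Then $T_{\{C\}}\subset T_{J_F}$. By \eqref{eq:carry}, the diffeomorphism $f_F\,g_{v,C}\,f_F^{-1}$ is supported in $E_{v'}(T_{\{C\}})$, and there it equals $E_{v'}\,g_C\,E_{v'}^{-1}$. Hence
\[f_F\,g_{v,C}=g_{v',C}\,f_F\]
on all of $M$. This is the relation \eqref{eq:square} for the labels, so Lemma \ref{lem:criterion} applies.
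\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

For each black face $F$ of $N$, choose a reference star $e_F$ of type $J_F$ in $Q_F$.

Fix $v$, and choose any star $e'_v$ of type $J_v$ in $P_v$. For each black face $F$ of $P_v$, apply Lemma \ref{lem:stars} in $Q_F$ to $e_F$ and $e'_v|S_{J_F}$. This gives a class $m_F\in\PMod(J_F)$. Since $P_v$ has a black triangle, Proposition \ref{prop:braids} gives one class $[h]\in\PMod(J_v)$ that maps to $m_F$ for every such $F$. Put $e_v=e'_v\hat h$. Then $e_v|S_{J_F}$ is isotopic to $e_F$ for every black face $F$ of $P_v$.

Do this for all $v$. Across each black face $F$, the two restricted stars are both isotopic to $e_F$, and hence to each other. Proposition \ref{prop:construction} realizes Push on $DN$, and Lemma \ref{lem:inherit} realizes it on the finite covers. \qed

\subsection{Proof of Corollary \ref{cor:links}}

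By Theorem \ref{thm:main} it suffices to find a clean checkered $N$ with $DN$ commensurable to $M$, since we may then pass to a common finite cover. For the reflection orbifold of $P$, take $DN=M_P$.

The complement of a hyperbolic fully augmented link is a union of two copies of an ideal right-angled polyhedron whose black faces are all triangles. It has an isometric involution that exchanges the two copies and fixes the white faces pointwise; see \cite{purcell} and \cite[\S2]{mmt}. The quotient orbifold is a checkered manifold $N_0$, built from one polyhedron, with mirrored boundary. If $N$ is a finite cover of $N_0$, then $DN$ covers this orbifold. It remains to find a clean $N$.

The group $\Lambda=\pi_1(N_0)$ is finitely generated and free, because $N_0$ retracts to the graph dual to its black faces. Fix a polyhedron $\widetilde P$ in the universal cover. Distinct white faces of $\widetilde P$ lie in distinct planes of $\Hy^3$, and hence in distinct boundary components $H\ne H'$ of the universal cover. The set $\{\gamma\in\Lambda:\gamma H=H'\}$ is either empty or a nontrivial coset of the finitely generated subgroup $\mathrm{Stab}(H)$.

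Finitely generated subgroups of free groups are closed in the profinite topology \cite{hall}. So there is a normal subgroup of finite index that misses these finitely many cosets. We may also require that it preserve orientation and miss the finitely many elements that carry $\widetilde P$ to an adjacent polyhedron. The corresponding cover is clean. \qed

\subsection{Proof of Theorem \ref{thm:circle}}

Let $D\subset\Hy^2$ be a compact right-angled polygon with $2g+2$ sides, colored alternately. Let $N$ be the double of $D\times\R$ along its black faces. Then $N$ is clean, and $DN=\Sigma\times\R$, where $\Sigma$ is a closed orientable surface made of four copies of $D$. The area of $\Sigma$ is $4\pi(g-1)$, so $\Sigma=\Sigma_g$.

Every $J_F$ has two elements, so $\PMod(J_F)$ is trivial. By Lemma \ref{lem:stars}, any stars in the two prisms satisfy the hypothesis of Proposition \ref{prop:construction}. Thus Push is realized on $\Sigma_g\times\R$. By Lemma \ref{lem:inherit} it is realized on $\Sigma_g\times S^1$. \qed

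\section{Point-pushing after stabilization}\label{sec:stable}

\subsection{Right-angled Artin groups}

Let $K$ be a finite simplicial graph with vertices $1,\dots,m$. Write $i\nsim j$ if $i$ and $j$ are distinct and not adjacent. The right-angled Artin group $A$ has generators $a_1,\dots,a_m$, with $a_i$ and $a_j$ commuting when $i$ and $j$ are adjacent. It is the fundamental group of the Salvetti complex, which is the union of the coordinate subtori of $T^m=(\R/\Z)^m$ indexed by the cliques of $K$.

Let $|z|$ denote the distance from $z\in\R/\Z$ to $0$, and put
\[U=\{z\in T^m:\ \min(|z_i|,|z_j|)<1/3\text{ whenever }i\nsim j\}.\]
This is a connected open set. Collapsing the arc $\{|z|\le1/3\}$ in each circle factor maps $U$ to the Salvetti complex. This gives a homomorphism $\pi_1(U,0)\to A$ that sends the $i$-th coordinate circle to $a_i$.

Choose smooth functions $\chi,\chi_1$ on $\R/\Z$ such that
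\begin{itemize}
\item $\chi(0)=1$, and $\chi$ is supported in $\{|z|<1/10\}$;
\item $\chi_1=1$ on $\{|z|\le1/5\}$, and $\chi_1$ is supported in $\{|z|\le1/4\}$.
\end{itemize}
The function
\[\Psi(z)=\prod_{i<j,\ i\nsim j}\Big(1-\big(1-\chi_1(z_i)\big)\big(1-\chi_1(z_j)\big)\Big)\]
has compact support in $U$. For $l\ge0$, choose a compactly supported smooth function $\eta$ on $\R^l$ with $\eta(0)=1$. Define vector fields on $U\times\R^l$ by
\[V_i=c_i\,\frac{\pa}{\pa z_i},\qquad c_i(z,w)=\eta(w)\,\Psi(z)\prod_{j\nsim i}\chi(z_j).\]

\begin{lem}\label{lem:raag}
If $i$ and $i'$ are adjacent, then $[V_i,V_{i'}]=0$. The flow of $V_i$ carries the origin once around the $i$-th coordinate circle in unit time.
\end{lem}

\begin{proof}
Since $i$ and $i'$ are adjacent, $c_{i'}$ depends on $z_i$ only through the factors of $\Psi$ indexed by pairs $\{i,j\}$ with $j\nsim i$. At a point where $c_i\ne0$, we have $|z_j|<1/10$ for all such $j$, so these factors equal $1$ near the point. Hence $c_i\,\pa c_{i'}/\pa z_i=0$. The same holds with $i$ and $i'$ exchanged, so the bracket vanishes. The second statement holds because $c_i=1$ on the $i$-th coordinate circle.
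\end{proof}

\begin{prop}\label{prop:retract}
Let $M$ be a stably parallelizable aspherical manifold. Suppose that $\Ga=\pi_1(M)$ is a subgroup of a finite index subgroup $A'\subset A$, and that there is a retraction $r:A'\to\Ga$. Then $\Push$ is realized on $M\times\R^k$ for all large $k$.
\end{prop}

\begin{proof}
Let $(U',0')\to(U,0)$ be the finite cover corresponding to the preimage of $A'$ in $\pi_1(U,0)$. Lift the $V_i$ to $U'\times\R^l$. By Lemma \ref{lem:raag}, their time-one maps define an action of $A$. Let $a\in A'$, and write it as a word in the generators. Running the flows in succession gives an isotopy that ends at the action of $a$. Under this isotopy the track of $(0',0)$ is a loop in $U'\times\{0\}$ that maps to $a$ under $\pi_1(U')\to A'$.

Since $M$ is aspherical, the composition $\pi_1(U')\to A'\xrightarrow{r}\Ga$ is induced by a map $U'\to M$. Let $U_0\subset U'$ be a compact connected codimension-zero submanifold whose interior contains the preimage of the support of $\Psi$. Take $k$ with $\dim M+k\ge2m+1$. By Whitney's theorem, the map $U_0\to M\times\R^k$ is homotopic to an embedding.

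The manifolds $U_0$ and $M\times\R^k$ are stably parallelizable, so the normal bundle of this embedding is stably trivial. Its rank $l=\dim M+k-m$ exceeds $m$, so it is trivial. Thus $\operatorname{int}(U_0)\times\R^l$ embeds as an open subset of $M\times\R^k$. The lifted vector fields have compact support in this subset, and we extend them by zero.

Now $A$ acts on $M\times\R^k$. Take the image of $(0',0)$ as the basepoint. Each $a\in A'$ acts as the end of an isotopy under which the track of the basepoint represents $r(a)$. Since $r$ is the identity on $\Ga$, the restriction of the action to $\Ga$ realizes Push.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

Assume (b). The manifold $M'\times T^k$ is closed and nonpositively curved, and Push is realized on it. By \cite[Theorem 1.2]{tshishiku} its rational Pontryagin classes vanish. These are the pullbacks of the classes of $M$, and pullback is injective on rational cohomology. This proves (a).

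Assume (a). We use two facts about a virtually compact special group $G$.
\begin{enumerate}
\item[(1)] Some finite index subgroup of $G$ is a retract of a finite index subgroup of a finitely generated right-angled Artin group \cite{hw}.
\item[(2)] $G$ is good in the sense of Serre \cite{schreve}. In particular, every cohomology class of positive degree with finite coefficients restricts to zero on some subgroup of finite index.
\end{enumerate}

We first show that a finite cover of $M$ is stably parallelizable. For hyperbolic manifolds this is a theorem of Sullivan \cite{sullivan}. Suppose that $TM$ has been stably trivialized over the $(j-1)$-skeleton of a finite cover $M_1$, and let $o\in H^j(M_1;\pi_jBO)$ be the obstruction to proceeding to the $j$-skeleton. If $4\nmid j$, then $\pi_jBO$ is finite, and $o$ dies in a finite cover by (2), because $M_1$ is aspherical. If $j=4i$, then $\pi_jBO=\Z$ and $p_i(M_1)$ is a nonzero multiple of $o$ \cite{kervaire}. By (a), $o$ is torsion. So it is the Bockstein of a class of degree $j-1$ with finite coefficients, and it again dies in a finite cover. Induction on $j$ proves the claim.

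By (1), there are a finite index subgroup $\Ga_0\subset\pi_1(M)$, a finite index subgroup $A_0$ of a right-angled Artin group, and a retraction $r:A_0\to\Ga_0$. Choose a stably parallelizable finite cover $M'$ with $\pi_1(M')\subset\Ga_0$. Then $A'=r^{-1}(\pi_1(M'))$ has finite index in $A_0$ and retracts onto $\pi_1(M')$. By Proposition \ref{prop:retract}, Push is realized on $M'\times\R^k$ for large $k$. Lemma \ref{lem:inherit} gives (b). \qed

\section{Point-pushing on closed hyperbolic manifolds}\label{sec:closed}

The isotopies constructed for Theorem \ref{thm:main} fix every point that is far enough out in the cusps. On a closed aspherical manifold, the isotopies in a realization can have no common stationary point. In particular, the method of Section \ref{sec:construction} cannot give closed hyperbolic examples by filling the cusps and extending by the identity.

\begin{prop}
Let $M$ be a closed aspherical manifold of positive dimension, and suppose $\varphi$ realizes $\Push$. There is no point $x\ne*$ such that every $\varphi(\gamma)$ is the end of an isotopy that fixes $x$ and moves $*$ along $\gamma$.
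\end{prop}

\begin{proof}
Suppose $x$ exists, and let $\Ga=\pi_1(M,*)$. The closed aspherical manifold $E=(\widetilde M\times M)/\Ga$, where $\Ga$ acts on $M$ by $\varphi$, is a bundle over $M$. The fixed points $x$ and $*$ give disjoint sections $s_x$ and $s_*$.

Lifting the isotopy for $\gamma$ gives a lift $\widetilde\varphi(\gamma)$ of $\varphi(\gamma)$ that commutes with the deck group and fixes every lift of $x$. This last property determines the lift, so $\widetilde\varphi$ is a homomorphism. Hence $\pi_1(E)=\Ga\times\Ga$, acting on $\widetilde M\times\widetilde M$ by
\[(\gamma,\delta)\cdot(y,z)=\big(\gamma y,\ \delta\,\widetilde\varphi(\gamma)z\big).\]

The section $s_x$ corresponds to the subgroup $\Ga\times1$. Let $\widetilde*$ be a lift of $*$. The point $\widetilde\varphi(\gamma)\widetilde*$ is the endpoint of the lift of $\gamma$, so it runs exactly once through the lifts of $*$ as $\gamma$ varies. Therefore $s_*$ corresponds to the graph of an automorphism of $\Ga$.

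Under the resulting homotopy equivalence $E\simeq M\times M$, the sections become $M\times\{\mathrm{pt}\}$ and the graph of a homotopy equivalence. Their mod $2$ intersection number is $1$. This contradicts their disjointness.
\end{proof}

\end{document}
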